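\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{BRAISE: Banded Reduction And Iterated Sketched Elimination\\ for Planar Fourier Extension in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a nearly linear time algorithm for Fourier extension in the plane, that is, for the regularized least squares fit of a Fourier series to grid samples on a non-rectangular domain. With $N$ grid points and regularization parameter $\eps$, the cost is $N\operatorname{polylog}(N/\eps)$ for convex domains, polygons, and smooth domains with finitely many horizontal tangents. The standard fast algorithm costs $O(N^2\log^2N)$, and nearly linear cost was known only for product domains. In three dimensions the cost falls to $N^{1.13}$, up to logarithms, and each further right-hand side takes nearly linear time. Both results come from a solver for positive definite multilevel Toeplitz systems whose symbol is piecewise monotone in one variable. Its cost depends only polylogarithmically on the condition number. The solver takes the ``structured part plus thin correction'' construction of the Rapid Orthogonal Approximate Slepian Transform and applies it to every Schur complement of a nested dissection.
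\end{abstract}

\section{Introduction}

A smooth periodic function sampled on a box is represented to high accuracy by a Fourier series, and the fast Fourier transform (FFT) finds the coefficients in nearly linear time. When the samples cover only a subdomain of the box, the coefficients can still be found by a least squares fit. This technique is known as Fourier extension \cite{boyd,bruno,frames}. The same least squares problem describes the extrapolation of a bandlimited signal \cite{papoulis}.

The matrix of this problem is a time-frequency limiting operator. Most of its singular values are extremely close to $0$ or $1$, and the remainder form the so-called plunge region. In one dimension the plunge region has logarithmic size. This underlies the nearly linear time solvers of \cite{lyon,mh1}, the fast Slepian transform \cite{fst}, and the Rapid Orthogonal Approximate Slepian Transform (ROAST) of Zhu, Karnik, Wakin, Davenport and Romberg \cite{roast}.

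In two dimensions, however, the plunge region of a problem of size $N$ contains about $\sqrt N\log N$ singular values. Matthysen and Huybrechs \cite{mh2} obtained an $O(N^2\log^2N)$ algorithm for general planar domains, and a nearly linear one for product domains. To our knowledge it has remained open whether nearly linear time is possible on any other kind of domain, even a disk. The normal equations are two-level Toeplitz, so the question is also an instance of the search for superfast multilevel Toeplitz solvers \cite{kms}.

We answer it for a broad class of domains, with a method that we call Banded Reduction And Iterated Sketched Elimination (BRAISE). Section~\ref{sec:bg} sets up the problem, and Section~\ref{sec:braise} presents the construction and its guarantees. Section~\ref{sec:apps} gives two further applications, and Section~\ref{sec:comp} discusses earlier solvers and the limits of our results. The proofs are in Section~\ref{sec:proof} and the appendices.

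\subsection{Fourier extension and the plunge region}\label{sec:bg}

\subsubsection{Definitions}

Fix a dimension $d\ge2$. Let $1\le n<L$ and $N=L^d$, and identify $\Z_L$ with $\{0,\dots,L-1\}$. Let $F\in\C^{L\times n}$ have entries $L^{-1/2}e^{2\pi ijk/L}$ for $0\le k<n$, and put $F_d=F^{\otimes d}$. Any other run of $n$ consecutive frequencies differs from this one by a modulation.

For $\Omega\subset[0,1)^d$, let $A$ consist of the rows of $F_d$ indexed by the grid points $j$ with $j/L\in\Omega$. Given samples $f$ and $\eps\in(0,1]$, the Fourier extension problem is to find the minimizer $c_\star$ of
\begin{equation}\label{eq:fe}
\Phi(c)=\|Ac-f\|^2+\eps^2\|c\|^2 .
\end{equation}
For a positive function $w$ on $\Z_L^d$, the $d$-level Toeplitz matrix with symbol $w$ is
\[
T_w=F_d^*\operatorname{diag}(w)F_d .
\]
Then $\eps^2T_wc_\star=A^*f$ for $w(j)=1+\eps^{-2}1_\Omega(j/L)$. We always assume $1\le w\le\kappa$ with $\kappa\ge2$.

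For a Hermitian matrix $M$ we write $M[v]=v^*Mv$. For $M\succ0$ and a set $Y$ of coordinates, $\Sc_Y(M)$ is the Schur complement onto $Y$. Thus $\Sc_Y(M)[v]$ is the minimum of $M$ over all extensions of $v\in\C^Y$.

\subsubsection{Low-rank corrections}

ROAST is built on the following result.

\begin{thm}[\cite{fst}; {\cite[Theorem 2]{roast}}]\label{thm:roast}
Let $W,\eps\in(0,\frac12)$. The $m\times m$ prolate matrix, with entries $\frac{\sin 2\pi W(j-k)}{\pi(j-k)}$, is the sum of the projector onto the $2\lfloor mW\rfloor+1$ lowest DFT frequencies, a matrix of rank at most $(\frac4{\pi^2}\log(8m)+6)\log\frac{15}{\eps}$, and a matrix of norm at most $\eps$.
\end{thm}

Accordingly, ROAST keeps the DFT vectors, which are cheap to apply, and adds a few correction vectors, which it can find from a Gaussian sketch. For $d\ge2$, a single correction of this kind would have rank about $N^{1-1/d}$. We instead apply the idea to the Schur complements that arise when the grid is eliminated strip by strip. In the plane these act on neighborhoods of lines, and a correction of polylogarithmic rank again suffices. Because the systems are ill conditioned, we need the error to be small in the relative sense of the order $\preceq$.

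\subsection{BRAISE: Banded Reduction And Iterated Sketched Elimination}\label{sec:braise}

\subsubsection{Construction}

Write grid points as $(x,y)$ with $x\in\Z_L$ and $y\in\Z_L^{d-1}$. A \emph{box} $J$ is a product of $d-1$ intervals of $\{0,\dots,L-1\}$. Its \emph{side} $h(J)$ is the number of points in the longest of them.

\paragraph{Banded reduction.} Let $(Zv)(j)=v(j+1)$ be the cyclic shift, with eigenvalues $z_k=e^{2\pi ik/L}$. Lemma~\ref{lem:filter} provides polynomials $p,q$ of degree at most $\rho=O(\log L\log\kappa)$ with
\begin{equation}\label{eq:filter}
\kappa|p(z_k)|^2\le|q(z_k)|^2\quad(0\le k<n),\qquad
\kappa|q(z_k)|^2\le|p(z_k)|^2\quad(n\le k<L).
\end{equation}
Let $\calP_j$ be the collection of the $2^j$ Kronecker products of $j$ factors, each equal to $p(Z)$ or $q(Z)$. Put $I=\{0,\dots,\rho\}^{d-1}$ and $\eta=L^{-2\rho(d-1)}/|I|$. For a box $J$ and $x\in\Z_L$, define
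\[
C_J(x)[v]=\sum_{y\in J}\Big(w(x,y)\sum_{\Psi\in\calP_{d-1}}|(\Psi v)(y)|^2+\eta\sum_{i\in I}|v(y+i)|^2\Big).
\]
This is a positive definite form in the values of $v$ on $J^+=J+I$, with addition modulo $L$.

We regard a grid function $g$ as a sequence of slices $g_x=g(x,\cdot)$. To any family $M=(M(x))_{x\in\Z_L}$ of forms on slices we associate
\[
\calK(M)[g]=\sum_{\phi\in\{p,q\}}\sum_{x\in\Z_L}M(x)\big[(\phi(Z)g)_x\big],
\]
where $\phi(Z)$ acts in the variable $x$. The matrix $\calK(M)$ is cyclically block banded, with half-bandwidth $\rho$. Set $H_J=\calK(C_J)$, and let $H$ be the matrix obtained for $J=\Z_L^{d-1}$. Lemma~\ref{lem:model} shows that a solver for $H$ gives a preconditioner for $T_w$.

\paragraph{Elimination.} Let $J^\circ=\{y:y-I\subset J\}$ and $\partial J=J^+\setminus J^\circ$, so that $|\partial J|=O(\rho^{d-1}h(J)^{d-2})$. The variables in $\Z_L\times J^\circ$ do not occur in $H_{J'}$ for any $J'$ disjoint from $J$. Eliminating them gives a dense matrix $S_J$. Eliminating them separately in each slice gives a banded matrix $K_J$:
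\[
S_J=\Sc_{\Z_L\times\partial J}(H_J),\qquad \sigma_J(x)=\Sc_{\partial J}(C_J(x)),\qquad K_J=\calK(\sigma_J).
\]
Here $S_J$ plays the role of the prolate matrix and $K_J$ that of the DFT projector.

\begin{definition}
The symbol $w$ has \emph{$B$ monotone pieces over $J$} if $\{0,\dots,L-1\}$ splits into at most $B$ intervals, on each of which $w(\cdot,y)$ is either nondecreasing for all $y\in J$ or nonincreasing for all $y\in J$.
\end{definition}

\begin{thm}[Low-rank correction of a Schur complement]\label{thm:lowrank}
Let $\delta>0$, and let $w$ have $B$ monotone pieces over $J$. Then $K_J\preceq S_J$, and $S_J[g]\le(1+\delta)K_J[g]$ for all $g$ in a subspace of codimension at most
\[
k_J=\Big\lceil\rho B\,|\partial J|\Big(1+\frac{\log\kappa}{\log(1+\delta)}\Big)\Big\rceil .
\]
\end{thm}

For $d=2$ this bound is polylogarithmic in $L$ and $\kappa$, however tall the strip $\Z_L\times J$ is.

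\paragraph{Sketching.} We merge boxes from small to large. At each merge we obtain an approximation $S$ to $S_J$ that can be applied and inverted quickly. With $D=S-K_J$ and a Gaussian matrix $G$ with $k_J$ columns, we replace $S$ by
\begin{equation}\label{eq:sketch}
\widetilde S=K_J+DU\,(U^*DU+\mathrm I)^{-1}U^*D,\qquad U=(\delta^{-1}S^{-1}D)^tG,
\end{equation}
where $t$ is polylogarithmic. The result is again banded plus low rank, so the process can continue.

\subsubsection{Guarantee for multilevel Toeplitz systems}

\begin{definition}
The symbol $w$ is \emph{$B$-regular} if $\Z_L^{d-1}$ has a partition $\calJ$ into boxes such that $w$ has $B$ monotone pieces over each box, and $\sum_{J\in\calJ}h(J)^{d-2}\le BL^{d-2}$.
\end{definition}

In the plane, this asks for at most $B$ horizontal strips, each made of at most $B$ rectangles on which $w$ is monotone in $x$. No regularity in $y$ is required.

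We count arithmetic operations, with roots of unity and Gaussian samples available at unit cost. The notation $\Ot$ hides factors polynomial in $B$ and $\log(N\kappa/\tau)$, where $\tau$ is the tolerance. Let $\omega\in(2,3]$ be such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. The value $\omega=2.372$ is admissible \cite{omega}.

\begin{thm}[Fast Toeplitz solver]\label{thm:toeplitz}
Let a $B$-regular symbol $w$, its partition $\calJ$, and $\tau\in(0,\frac12)$ be given. There is a randomized preprocessing step that succeeds with probability at least $1-\tau$. After it, for every $b$, one can compute a vector $c$ with
\[
T_w[c-T_w^{-1}b]\le\tau^2\,T_w[T_w^{-1}b].
\]
For $d=2$, the preprocessing and each solve cost $\Ot(N)$. For $d\ge3$, the preprocessing costs $\Ot(N^{(1+\omega(d-2))/d})$ and each solve costs $\Ot(N^{(2d-3)/d})$.
\end{thm}

\subsubsection{Guarantee for Fourier extension}

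\begin{definition}
A set $\Omega\subset[0,1)^d$ is \emph{tame} if there are a constant $C\ge1$ and a set $\Gamma\subset\R^{d-1}$ with the following properties.
\begin{itemize}
\item[(T1)] Every line parallel to the $x$-axis meets $\Omega$ in at most $C$ intervals.
\item[(T2)] For all $s>0$, the points of $[0,1]^{d-1}$ within distance $s$ of $\Gamma$ have volume at most $Cs$.
\item[(T3)] If $Q\subset\R^{d-1}$ is a cube of side $s\le1/C$ at distance greater than $Cs$ from $\Gamma$, then $[0,1)$ splits into at most $C$ intervals, on each of which $1_\Omega(\cdot,y)$ is monotone in the same direction for all $y\in Q$.
\end{itemize}
\end{definition}

One should think of $\Gamma$ as the outline of $\Omega$ seen along the $x$-axis. Lemma~\ref{lem:tame} shows that convex bodies and finite unions of convex polytopes are tame in every dimension. So are planar $C^2$ domains with finitely many horizontal tangents.

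\begin{thm}[Fast Fourier extension]\label{thm:fe}
Fix a tame set $\Omega$. For all $n$, $L$, $f$, $\eps\in(0,1]$ and $\tau\in(0,\frac12)$, BRAISE returns, with probability at least $1-\tau$, a vector $c$ with
\[
\|c-c_\star\|\le\tau\|f\|\qquad\text{and}\qquad\Phi(c)\le(1+\tau)\Phi(c_\star).
\]
Up to a factor $\operatorname{polylog}(N/(\eps\tau))$, the cost is $N$ for $d=2$ and $N^{(\omega+1)/3}$ for $d=3$. In both cases each further right-hand side costs $N$, up to the same factor. For $d>3$ the costs are those of Theorem~\ref{thm:toeplitz}.
\end{thm}

\subsection{Further applications}\label{sec:apps}

\subsubsection{Imaging from partial Fourier data}

Exchange the roles of space and frequency. Then \eqref{eq:fe} is the Tikhonov reconstruction of an $n\times n$ image from the values on $\Omega$ of its zero-padded DFT. A disk models diffraction-limited imaging, and a pair of triangles models limited-angle tomography on a Cartesian frequency grid. Both are tame, so the reconstruction takes nearly linear time even when $\eps$ is an arbitrary fixed power of $1/N$.

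\subsubsection{Stationary random fields}

Suppose $w$ is the power spectrum of a stationary field on $\Z_L^d$. Then $T_w$ is, up to transposition, the covariance matrix of the field on a window of side $n$. If $w$ decreases with the modulus of the first frequency, it is $2$-regular, and Theorem~\ref{thm:toeplitz} applies. The spectrum may be discontinuous and may depend arbitrarily on the other frequencies.

\subsection{Comparison of BRAISE and earlier solvers}\label{sec:comp}

Let $r=N^{1-1/d}$, which up to logarithms is the size of the plunge region. The table lists costs for problem \eqref{eq:fe}, without logarithmic factors and with $\omega=2.372$.

\begin{center}
\begin{tabular}{lccc}
\hline
method & cost & $d=2$ & $d=3$\\
\hline
conjugate gradients & $N/\eps$ & $N/\eps$ & $N/\eps$\\
plunge projection and AZ \cite{mh2,az} & $Nr^2$ & $N^2$ & $N^{7/3}$\\
displacement rank (e.g.\ \cite{kn}) & $Nr^{\omega-1}$ & $N^{1.69}$ & $N^{1.92}$\\
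one dense $r\times r$ inversion & $r^\omega$ & $N^{1.19}$ & $N^{1.58}$\\
BRAISE & & $N$ & $N^{1.13}$\\
\hline
\end{tabular}
\end{center}

$(i)$ The closest recent work is that of Li and Liu \cite{liliu}. They invert two-dimensional nonuniform Fourier matrices, of which $A$ is an example, in hierarchically semiseparable form. Methods of this kind perform dense linear algebra on blocks of order about $r$, so the fourth row is a floor for them. BRAISE never forms such a block. Its planar bound needs no fast matrix multiplication, and with $\omega=3$ its cost for $d=3$ is $N^{4/3}$. The fast continuation methods of \cite{by,zw} construct a different, local or boundary-adapted, extension and do not minimize \eqref{eq:fe}.

$(ii)$ Several ingredients are borrowed. The structured-plus-thin form and its computation from a Gaussian sketch follow ROAST \cite{roast}, and the analysis of the sketch follows \cite{hmt}. The polynomials $p,q$ are products of Newman's type \cite{newman}. Rational functions of this kind are the usual route to low-rank bounds for Toeplitz-like matrices \cite{bkw}. The elimination order is nested dissection \cite{george}, and replacing Schur complements by spectral approximations comes from Laplacian solvers \cite{klpss}. Counting updates by a determinant is familiar from linear bandits \cite{aps}. The new step is Theorem~\ref{thm:lowrank}.

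$(iii)$ Our results have limits. The frequencies must fill a box. We do not treat fractal boundaries or slanted cusps, and for $d\ge3$ the preprocessing is not nearly linear. The powers of the logarithms are large, and we report no simulations and make no claim about practical speed.

\section{Proof of main results}\label{sec:proof}

\subsection{Supporting results}

We use three standard facts. Schur complementation is monotone for $\preceq$, and it can be carried out in stages. If $M\succ0$ and $R$ is surjective, then
\begin{equation}\label{eq:min}
\min\{M[g]:Rg=c\}=(RM^{-1}R^*)^{-1}[c].
\end{equation}
The first lemma is proved in Appendix~\ref{app:filter}.

\begin{lem}\label{lem:filter}
Let $\rho=(2\lceil\log_2L\rceil+1)\lceil\log_9\kappa\rceil$. There are explicit polynomials $p,q$ of degree at most $\rho$ that satisfy \eqref{eq:filter} and $|p(z_k)|^2+|q(z_k)|^2\ge L^{-2\rho}$ for all $k$. The moduli of the coefficients of each sum to at most $(3L)^\rho$.
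\end{lem}

It follows that the spectra of all the matrices $C_J(x)$, $\sigma_J(x)$, $H_J$, $S_J$ and $K_J$ lie in $[\Theta^{-1},\Theta]$, for some $\Theta=\kappa L^{O(\rho)}$.

\begin{remark}
Lemma~\ref{lem:filter} contains a periodic analogue of Theorem~\ref{thm:roast}. Write $v\in\operatorname{range}(F)$ as $q(Z)g$ with $g\in\operatorname{range}(F)$, and let $X$ be an interval. If $g$ vanishes at the $\rho$ points following each end of $X$, then $1_X\phi(Z)g=\phi(Z)1_Xg$ for $\phi=p,q$. By \eqref{eq:filter}, the part of $1_Xv$ outside the band then has norm at most $\kappa^{-1/2}\|1_Xp(Z)g\|\le\|v\|/\kappa$. So cutting a bandlimited vector sharply costs only $2\rho$ dimensions. The same mechanism drives Theorem~\ref{thm:lowrank}.
\end{remark}

\begin{lem}[Banded model]\label{lem:model}
Let $R=F_d^*\,q(Z)^{\otimes d}$. Then $2^{-d-1}T_w^{-1}\preceq RH^{-1}R^*\preceq2T_w^{-1}$.
\end{lem}

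\begin{proof}
Write $\|u\|_w^2=\sum w|u|^2$ and $\mathcal E(g)=\sum_{\Psi\in\calP_d}\|\Psi g\|_w^2$. Then
\[
H[g]=\mathcal E(g)+L^{-2\rho(d-1)}\sum_{\phi\in\{p,q\}}\|\phi(Z)g\|^2 .
\]
By Lemma~\ref{lem:filter} and $w\ge1$, we have $\mathcal E(g)\le H[g]\le2\mathcal E(g)$.

Given $c$, choose $g\in\operatorname{range}(F_d)$ with $q(Z)^{\otimes d}g=F_dc$. This is possible because $q$ does not vanish on the band. Then $Rg=c$, and one term of $\mathcal E(g)$ equals $T_w[c]$. By \eqref{eq:filter}, each other term is at most $\kappa\cdot\kappa^{-1}\|c\|^2\le T_w[c]$. Hence $H[g]\le2^{d+1}T_w[c]$.

Conversely, let $Rg=c$, and write $u=q(Z)^{\otimes d}g=F_dc+u'$. Every frequency in $u'$ has a coordinate outside the band. Replacing $q$ by $p$ in that coordinate multiplies its squared amplitude by at least $\kappa$. Hence $\kappa\|u'\|^2\le\mathcal E(g)-\|u\|_w^2$, and
\[
T_w[c]=\|u-u'\|_w^2\le2\|u\|_w^2+2\kappa\|u'\|^2\le2H[g].
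\]
Now apply \eqref{eq:min}.
\end{proof}

The next lemma shows that a monotone family of forms has nearly optimal extension operators that change very little in rank. An \emph{extension operator} is a linear map $E$ such that $Ev$ agrees with $v$ on $Y$.

\begin{lem}\label{lem:lift}
Let $C_1\succeq\dots\succeq C_s\succ0$ satisfy $C_1\preceq\kappa C_s$. Let $\sigma_j=\Sc_Y(C_j)$, where $|Y|=m$. For every $\delta>0$ there are extension operators $E_1,\dots,E_s$ with
\[
E_j^*C_jE_j\preceq(1+\delta)\sigma_j,\qquad\sum_{j=2}^s\rank(E_j-E_{j-1})\le\frac{m\log\kappa}{\log(1+\delta)}.
\]
\end{lem}

\begin{proof}
Let $\widehat E_j$ be the extension operator that minimizes $C_j$. By orthogonality, every extension operator $E$ satisfies
\begin{equation}\label{eq:pyth}
E^*C_jE=\sigma_j+(E-\widehat E_j)^*C_j(E-\widehat E_j).
\end{equation}
Put $E_1=\widehat E_1$. Given $E_{j-1}$, choose a basis $v_1,\dots,v_m$ in which $\sigma_j$ is the identity and $E_{j-1}^*C_jE_{j-1}=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. Define
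\[
E_jv_i=\begin{cases}\widehat E_jv_i&\text{if }\lambda_i>1+\delta,\\ E_{j-1}v_i&\text{otherwise.}\end{cases}
\]
Let $r_j$ be the number of indices of the first kind, so that $\rank(E_j-E_{j-1})\le r_j$.

By \eqref{eq:pyth}, the vectors $(E_{j-1}-\widehat E_j)v_i$ have $C_j$-Gram matrix $\operatorname{diag}(\lambda_i-1)$. Therefore $e_j:=E_j^*C_jE_j$ is diagonal in this basis, with entry $1$ at indices of the first kind and $\lambda_i$ at the others. This gives $e_j\preceq(1+\delta)\sigma_j$. Since $C_j\preceq C_{j-1}$, it also gives
\[
\det e_j\le(1+\delta)^{-r_j}\det(E_{j-1}^*C_jE_{j-1})\le(1+\delta)^{-r_j}\det e_{j-1}.
\]
Finally, $\det e_s\ge\det\sigma_s\ge\kappa^{-m}\det\sigma_1=\kappa^{-m}\det e_1$. Hence $(1+\delta)^{\sum_jr_j}\le\kappa^m$.
\end{proof}

The guarantee for the sketch is proved in Appendix~\ref{app:sketch}.

\begin{lem}[Sketch]\label{lem:sketch}
Let $\Theta^{-1}\mathrm I\preceq K\preceq S\preceq\Theta\mathrm I$ have order $\nu$, and let $\delta,\theta\in(0,1)$ and $k\ge1$. Suppose $S[g]\le(1+\delta)K[g]$ on a subspace of codimension at most $k$. Let $G\in\C^{\nu\times k}$ have independent standard complex Gaussian entries, and let $2^t\ge20\nu k\Theta/(\theta\delta)$. Define $\widetilde S$ by \eqref{eq:sketch}, with $K$ in place of $K_J$. Then $K\preceq\widetilde S\preceq S$ for every $G$, and $\widetilde S\succeq(1-3\delta)S$ with probability at least $1-\theta$.
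\end{lem}

\begin{lem}[Banded plus low rank]\label{lem:solve}
Let $K\succ0$ be cyclically block banded with half-bandwidth $\rho$, made of $L\times L$ blocks of order at most $m$. Let $Y$ have $\Ot(m)$ columns, let $M\succ0$, and put $S=K+YM^{-1}Y^*$. Split the coordinates of every block into the same two groups. After $\Ot(Lm^\omega)$ operations, each of the following can be applied to one vector in $\Ot(Lm^2)$ operations, and to $\Ot(m)$ vectors in $\Ot(Lm^\omega)$ operations: the matrix $S$, its two principal submatrices, its two Schur complements, and the inverses of all of these.
\end{lem}

\begin{proof}
Grouping about $\rho$ consecutive blocks together makes $K$ cyclically block tridiagonal. Block cyclic reduction factors it with $O(L)$ products and positive definite inversions of order $\Ot(m)$. A solve then takes $O(L)$ block products. Next,
\[
S^{-1}=K^{-1}-K^{-1}Y(M+Y^*K^{-1}Y)^{-1}Y^*K^{-1},
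\]
and every product with $Y$ splits into $L$ block products. The principal submatrices of $S$ have the same form as $S$. A Schur complement is applied by means of one of their inverses, and its own inverse is a principal submatrix of $S^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowrank}}

\begin{proof}
If $\hat g$ extends $g$, then $(\phi(Z)\hat g)_x$ extends $(\phi(Z)g)_x$ for each $x$ and $\phi$. Hence every family $M$ of positive definite forms satisfies
\begin{equation}\label{eq:lower}
\Sc_{\Z_L\times Y}\big(\calK(M)\big)\succeq\calK\big(\Sc_YM\big).
\end{equation}
In particular $S_J\succeq K_J$.

For the upper bound put $m=|\partial J|$. On each monotone piece the forms $C_J(x)$ are monotone in $x$, and $C_J(x)\preceq\kappa C_J(x')$ for all $x,x'$. Apply Lemma~\ref{lem:lift} on each piece, reversing the order where necessary. We obtain extension operators $E_x$, for $x\in\Z_L$, with $E_x^*C_J(x)E_x\preceq(1+\delta)\sigma_J(x)$. Each of the at most $B$ cyclic transitions between pieces has rank at most $m$. So the differences $\Delta_\xi=E_\xi-E_{\xi-1}$ satisfy
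\[
\sum_{\xi\in\Z_L}\rank\Delta_\xi\le Bm\Big(1+\frac{\log\kappa}{\log(1+\delta)}\Big).
\]
The conditions
\begin{equation}\label{eq:constraints}
\Delta_\xi\,g_{\xi+i}=0\qquad(\xi\in\Z_L,\ 0\le i<\rho)
\end{equation}
therefore define a subspace of codimension at most $k_J$.

Let $g$ satisfy \eqref{eq:constraints}, and extend it by $\hat g_x=E_xg_x$. For $0\le j\le\rho$,
\[
(E_{x+j}-E_x)g_{x+j}=\sum_{i=1}^j\Delta_{x+i}\,g_{x+j}=0 .
\]
Since $p$ and $q$ have degree at most $\rho$, it follows that $(\phi(Z)\hat g)_x=E_x(\phi(Z)g)_x$. Hence
\[
S_J[g]\le H_J[\hat g]=\sum_{\phi,x}\big(E_x^*C_J(x)E_x\big)\big[(\phi(Z)g)_x\big]\le(1+\delta)K_J[g].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:toeplitz}}

\begin{proof}
Put $\ell=\lceil\log_2L\rceil$, $\delta=1/(6\ell)$ and $\theta=\tau/N$. Subdivide each box of $\calJ$ recursively, halving all its sides of length greater than one, until single points remain. This gives a forest of height at most $\ell$ with at most $N$ boxes. The symbol has $B$ monotone pieces over each of them.

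\emph{Step 1: the approximate Schur complements.} We construct matrices $\widetilde S_J$, each equal to $K_J$ plus a positive semidefinite term of rank at most $k_J$, such that
\begin{equation}\label{eq:inv}
K_J\preceq\widetilde S_J\preceq S_J .
\end{equation}
If $J$ is a point, then $J^\circ$ is empty, and we take $\widetilde S_J=K_J=H_J$.

Now let $J$ have children $J_i$. Each $J_i^\circ$ lies in $J^\circ$ and is disjoint from $J_{i'}^+$ for $i'\ne i$. Hence $\bigcup_i\partial J_i\supset\partial J$, and
\[
S_J=\Sc_{\Z_L\times\partial J}\Big(\sum_iS_{J_i}\Big),\qquad\sigma_J(x)=\Sc_{\partial J}\Big(\sum_i\sigma_{J_i}(x)\Big).
\]
Define $S_J'=\Sc_{\Z_L\times\partial J}\big(\sum_i\widetilde S_{J_i}\big)$. By \eqref{eq:inv} for the children and by \eqref{eq:lower}, we have $K_J\preceq S_J'\preceq S_J$.

Theorem~\ref{thm:lowrank} now shows that the pair $(K_J,S_J')$ satisfies the hypothesis of Lemma~\ref{lem:sketch} with $k=k_J$, whatever the earlier random choices were. Let $\widetilde S_J$ be the sketch of $S_J'$, formed with a fresh Gaussian matrix and $t=\Ot(1)$. If $\partial J$ is empty, there is nothing to sketch. Then \eqref{eq:inv} holds. By a union bound, with probability at least $1-\tau$, all boxes other than points satisfy
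\begin{equation}\label{eq:good}
(1-3\delta)S_J'\preceq\widetilde S_J\preceq S_J' .
\end{equation}
We assume this from now on.

\emph{Step 2: the preconditioner.} For $0\le j\le\ell$, the maximal boxes of height at most $j$ partition $\Z_L^{d-1}$. Let $H_j$ be the sum of their matrices $\widetilde S_J$, as a form in the variables that occur in them. Thus $H_0=H$ and $H_\ell=\sum_{J\in\calJ}\widetilde S_J$.

The variables of $H_{j-1}$ that are absent from $H_j$ lie in the sets $\Z_L\times J^\circ$ with $J$ of height $j$. Each occurs only in the forms of the children of that $J$. So the Schur complement $H_j'$ of $H_{j-1}$ onto the remaining variables is $H_j$ with $S_J'$ in place of $\widetilde S_J$ for these boxes. By \eqref{eq:good},
\[
(1-3\delta)H_j'\preceq H_j\preceq H_j' .
\]
Block elimination gives
\[
H_{j-1}^{-1}=Q_j+V_j(H_j')^{-1}V_j^* .
\]
Here $V_j$ is the minimizing extension operator, and $Q_j$ is the inverse of the eliminated block, padded with zeros. Define
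\[
P_\ell=H_\ell^{-1},\qquad P_{j-1}=Q_j+V_jP_jV_j^* .
\]
Downward induction gives $H_j^{-1}\preceq P_j\preceq(1-3\delta)^{j-\ell}H_j^{-1}$. Since $(1-3\delta)^\ell\ge\frac12$, we get $H^{-1}\preceq P_0\preceq2H^{-1}$. By Lemma~\ref{lem:model}, the matrix $P=RP_0R^*$ satisfies
\[
2^{-d-1}T_w^{-1}\preceq P\preceq4T_w^{-1}.
\]
The iteration $c\leftarrow c+\frac14P(b-T_wc)$ therefore contracts the error in the $T_w$-norm by the factor $1-2^{-d-3}$. Started at $c=0$, it reaches the stated accuracy in $O(\log\frac1\tau)$ steps.

\emph{Step 3: the cost.} Consider a box $J$ of side $h$. The set $\bigcup_i\partial J_i$ has $m=\Ot(h^{d-2})$ elements, and $k_J$ and the $k_{J_i}$ are $\Ot(m)$. Computing all the $\sigma_J(x)$ costs $O(Lm^\omega)$. Lemma~\ref{lem:solve} applies to $\sum_i\widetilde S_{J_i}$, so forming \eqref{eq:sketch} costs $\Ot(Lm^\omega)$.

One application of $P_0$ applies each of $Q_j$, $V_j$ and $V_j^*$ once. These split over the boxes of height $j$, and the share of $J$ costs $\Ot(Lm^2)$.

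At depth $i$ below a box $J_0\in\calJ$ of side $h_0$, there are at most $2^{i(d-1)}$ boxes, each of side $O(h_0/2^i)$. Let $a=\omega$ for the preprocessing and $a=2$ for a solve. The tree below $J_0$ then costs
\[
\Ot\Big(L\sum_i2^{i(d-1)}(h_0/2^i)^{a(d-2)}\Big)=\Ot\big(L\,h_0^{d-1}+L\,h_0^{a(d-2)}\big).
\]
For $d=2$ the sides $h_0$ sum to $L$, and the total is $\Ot(L^2)$. For $d\ge3$ we have $a(d-2)\ge d-1$ and $\sum h_0^{d-2}\le BL^{d-2}$, so the total is $\Ot(L^{1+a(d-2)})$.

Lemma~\ref{lem:solve} also applies to $H_\ell$, with $m=\sum_{J\in\calJ}|\partial J|=\Ot(L^{d-2})$, at cost $\Ot(L^{1+a(d-2)})$. Products with $R$, $R^*$ and $T_w$ cost $\Ot(N)$ by the FFT. Substituting $L=N^{1/d}$ completes the proof.
\end{proof}

\begin{remark}[Working precision]
The operation count does not conceal long numbers. View the algorithm as a straight-line program whose steps are FFTs, matrix sums, matrix products and positive definite inversions. Its depth is $\Ot(1)$, and every block that it inverts is at least $\Theta^{-1}\mathrm I$. The stored matrices have norm $2^{\Ot(1)}$, because $\|U\|\le\delta^{-t}\Theta\|G\|$. Every other intermediate quantity arises from $G$ or from a normalized $b$ by $\Ot(1)$ rounds of sums and products with stored matrices. Each step therefore amplifies absolute errors by at most $2^{\Ot(1)}$, and $\Ot(1)$ bits of working precision suffice.
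\end{remark}

\subsection{Proof of Theorem~\ref{thm:fe}}

\begin{proof}
Let $w(j)=1+\eps^{-2}1_\Omega(j/L)$ and $\kappa=1+\eps^{-2}$. We first show that $w$ is $O(\log L)$-regular.

Start from the box $\Z_L^{d-1}$. Halve every box over which $w$ does not have $2C+1$ monotone pieces, and call such a box \emph{bad}. A greedy scan in $x$ tests a box $J$ in $O(L|J|)$ operations, so the whole process costs $O(N\log L)$. By (T1) no single point is bad. The process therefore ends with a partition $\calJ$.

At depth $j$ the boxes have side at most $h_j=\lceil L/2^j\rceil$. If any of them is bad, then $h_j\ge2$ and all their sides are at least $h_j/2$. Put $s=h_j/L$. If $s>1/C$, there are $O(1)$ boxes at this depth. Otherwise, (T3) shows that the grid cells of a bad box, rescaled by $1/L$, lie within $O(s)$ of $\Gamma$. These cells have total volume at least $(s/2)^{d-1}$. By (T2), there are $O((L/h_j)^{d-2})$ bad boxes at depth $j$.

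Every box of $\calJ$, unless it is the whole of $\Z_L^{d-1}$, is one of the at most $2^{d-1}$ children of a bad box. Summing over $j$ gives $\sum_{J\in\calJ}h(J)^{d-2}=O(L^{d-2}\log L)$, as claimed.

Apply Theorem~\ref{thm:toeplitz} with $b=\eps^{-2}A^*f$ and tolerance $\tau\eps/2$. We have
\[
\Phi(c)=\Phi(c_\star)+\eps^2T_w[c-c_\star].
\]
Taking $c=0$ shows that $\eps^2T_w[c_\star]\le\|f\|^2$. So the computed vector satisfies $T_w[c-c_\star]\le\tau^2\|f\|^2/4$. As $T_w\succeq\mathrm I$, this gives the first claim.

Since $\|A\|\le1$, we also have $\|f\|\le\|Ac_\star-f\|+\|c_\star\|$. By Cauchy--Schwarz, $\Phi(c_\star)\ge\eps^2\|f\|^2/2$. Therefore $\Phi(c)-\Phi(c_\star)\le\frac12\tau^2\Phi(c_\star)$, which gives the second claim.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:filter}}\label{app:filter}

\begin{proof}
Let $\alpha=-\pi/L$ and $\beta=(2n-1)\pi/L$, and put
\[
a(z)=\frac{e^{-i\alpha/2}z-e^{i\alpha/2}}{2i},\qquad b(z)=\frac{e^{i\beta/2}-e^{-i\beta/2}z}{2i}.
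\]
Then $a(z_k)=e^{i\pi k/L}s_k$ and $b(z_k)=e^{i\pi k/L}t_k$, where
\[
s_k=\sin\frac{\pi(2k+1)}{2L},\qquad t_k=\sin\frac{\pi(2n-2k-1)}{2L}.
\]
For $0\le k<L$, both $s_k$ and $|t_k|$ lie in $[1/L,1]$. Moreover $t_k>0$ exactly when $k<n$. With $\ell=\lceil\log_2L\rceil$ and $\mu=\lceil\log_9\kappa\rceil$, define
\[
p=\prod_{j=-\ell}^{\ell}(a-2^jb)^\mu,\qquad q=\prod_{j=-\ell}^{\ell}(a+2^jb)^\mu .
\]
Suppose $t_k>0$. Every ratio $|s_k-2^jt_k|/(s_k+2^jt_k)$ is at most $1$. For some $j$ we have $s_k/(2^jt_k)\in[\frac12,2]$, and that ratio is at most $\frac13$. Hence $|p(z_k)|^2\le9^{-\mu}|q(z_k)|^2\le\kappa^{-1}|q(z_k)|^2$. Each linear factor of $q$ has modulus at least $s_k\ge1/L$ at $z_k$, so $|q(z_k)|\ge L^{-\rho}$.

If $t_k<0$, the roles of $p$ and $q$ are exchanged. Finally, the moduli of the coefficients of each linear factor sum to at most $1+2^\ell\le3L$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sketch}}\label{app:sketch}

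\begin{proof}
Clearly $\widetilde S\succeq K$. Completing the square gives
\begin{equation}\label{eq:nys}
(S-\widetilde S)[g]=\min_{\gamma\in\C^k}\big(D[g-U\gamma]+\|\gamma\|^2\big)\ge0,
\end{equation}
so $\widetilde S\preceq S$.

Put $X=S^{-1/2}DS^{-1/2}\succeq0$ and $W=S^{1/2}G$, so that $S^{1/2}U=(X/\delta)^tW$. On the given subspace, $D[g]\le\delta K[g]\le\delta S[g]$. By the Courant--Fischer theorem, $X$ has $k'\le k$ eigenvalues greater than $\delta$. Let the columns of $V$ be corresponding orthonormal eigenvectors. If $k'=0$, taking $\gamma=0$ in \eqref{eq:nys} finishes the proof.

Otherwise, write $V^*S^{1/2}$ as a square matrix with least singular value at least $\Theta^{-1/2}$, times a matrix with orthonormal rows. The product of the second factor with $G$ is a $k'\times k$ standard Gaussian matrix. The least singular value $s$ of a $k\times k$ standard complex Gaussian matrix satisfies $\Pr(ks^2\le u)=1-e^{-u}$ \cite{edelman}, and deleting rows cannot decrease it. Combine this with Markov's inequality for $\|G\|_F^2$. With probability at least $1-\theta$, the matrix $V^*W$ has full row rank and
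\[
\|(V^*W)^+\|\le\Lambda,\qquad\|W\|\le\Lambda,\qquad\text{where }\Lambda^2=2\nu k\Theta/\theta .
\]

Let $S[g]=1$. Write $S^{1/2}g=u'+u''$, where $u'$ is the component along the eigenvalues of $X$ greater than $2\delta$. Choose
\[
\gamma=(V^*W)^+\,V^*(X/\delta)^{-t}u',
\]
with the inverse taken on that eigenspace. Then $\|\gamma\|\le2^{-t}\Lambda$. Moreover $(X/\delta)^tW\gamma=u'+e$, where $e$ lies along the eigenvalues at most $\delta$ and $\|e\|\le\|W\gamma\|\le2^{-t}\Lambda^2$.

The hypothesis on $t$ says that $2^{-t}\Lambda^2\le\delta/10$. The vector $u''-e$ lies along the eigenvalues at most $2\delta$. Therefore
\[
D[g-U\gamma]+\|\gamma\|^2=X[u''-e]+\|\gamma\|^2\le2\delta(1.1)^2+\delta/100\le3\delta .
\]
By \eqref{eq:nys}, $S-\widetilde S\preceq3\delta S$.
\end{proof}

\section{Examples of tame domains}

\begin{lem}\label{lem:tame}
The following subsets of $[0,1)^d$ are tame:
\begin{itemize}
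\item[(a)] convex sets with nonempty interior;
\item[(b)] finite unions of closed convex polytopes with nonempty interiors;
\item[(c)] open sets with $C^2$ boundary that satisfy (T1) and (T2), where $\Gamma$ is the projection of the set of boundary points at which the $x$-direction is tangent. For $d=2$, it suffices that there be finitely many such points.
\end{itemize}
\end{lem}

\begin{proof}
Throughout, $Q$ is a cube as in (T3), $\Delta=s\sqrt{d-1}$ is its diameter, and $C$ is taken sufficiently large.

(a) Let $\Omega'$ be the projection of $\Omega$ along the $x$-axis, and let $\Gamma=\partial\Omega'$. Convexity gives (T1) and (T2). For (T3) we may assume $Q\subset\Omega'$, since otherwise $Q$ misses $\Omega'$. Let $\Omega$ contain a closed ball $\mathcal B$ of radius $r_0$, whose center projects to $y_c$. Put $\lambda=\Delta/r_0\le\frac12$ and fix $y_0\in Q$.

The point $y_1=(y_0-\lambda y_c)/(1-\lambda)$ is within $2\lambda\sqrt d\le Cs$ of $y_0$. So it is the projection of some $\zeta\in\Omega$. Then $\Omega$ contains $(1-\lambda)\zeta+\lambda\mathcal B$, a ball of radius $\Delta$ centered at some $(x_0,y_0)$. Hence $\{x_0\}\times Q\subset\Omega$. By convexity, for every $y\in Q$ the function $1_\Omega(\cdot,y)$ is nondecreasing up to $x_0$ and nonincreasing after it.

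(b) Each facet hyperplane is either parallel to the $x$-axis or a graph $x=g_i(y)$ with $g_i$ affine. Let $\Gamma$ be the union of the projections of the former and the sets $\{g_i=g_j\}$ for distinct $g_i,g_j$. Then (T1) and (T2) hold. On $Q$, we have $|g_i-g_j|\ge c_0Cs$ with $c_0>0$ depending only on $\Omega$, while each $g_i$ varies by $O(s)$. So the intervals $g_i(Q)$ are disjoint, and we split the $x$-axis between them.

In each resulting part, $1_\Omega$ is constant on either side of a single graph. On the graph it takes the larger of these two values, because $\Omega$ is the closure of its interior. This gives (T3).

(c) Since $Q$ avoids $\Gamma$, the boundary over $Q$ consists of continuous graphs $g_1<\dots<g_m$, and $m$ is bounded by (T1). Fix $y_0\in Q$. Let $(x_i,y_0)$ maximize the distance to $\partial\Omega$ along the segment from $(g_i(y_0),y_0)$ to $(g_{i+1}(y_0),y_0)$.

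Suppose this distance were at most $\Delta$. For large $C$, it would then be less than the reach of $\partial\Omega$. The distance function would be differentiable at $(x_i,y_0)$, with gradient normal to $\partial\Omega$ at the nearest point. At a maximum this gradient is orthogonal to the $x$-axis. So $y_0$ would lie within $\Delta$ of $\Gamma$, a contradiction.

Hence $\{x_i\}\times Q$ misses $\partial\Omega$ and separates $g_i$ from $g_{i+1}$. Splitting at the $x_i$ gives (T3). Finally, if $d=2$ and there are finitely many horizontal tangents, then $\Gamma$ is finite and $\partial\Omega$ is a finite union of graphs over $y$. This gives (T1) and (T2).
\end{proof}

\end{document}
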